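\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\dg}[1]{\begin{tikzpicture}[baseline=-7mm,scale=0.4]
\draw[dotted] (0,0.5)--(3,0.5) (0,-3.5)--(3,-3.5);
\draw[very thick] (0,0.5)--(0,-3.5) (3,0.5)--(3,-3.5);
#1\end{tikzpicture}}

\title{Minimal presentations for the ghost algebra and the label algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The label algebra extends the Temperley-Lieb algebra by two boundaries on which string endpoints carry labels; the ghost algebra is a specialisation with two labels. Nurcombe found a presentation for it with indeterminate parameters. We give a presentation valid over every commutative ring and for all parameter values. We then determine how small a presentation can be if its generators are diagrams and each relation involves at most two words. Over the polynomial ring in the parameters, ours has the least possible numbers of generators and of relations. When the parameters are invertible, the number of generators drops from quadratic to linear in the number of labels, and the number of relations from quartic to quadratic. We find the exact minima in this case as well, on $n\geq5$ nodes. For the ghost algebra they are $n+3$ and $\binom n2+4n+8$.
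\end{abstract}

\tableofcontents

\section{Introduction}
The ghost algebra \cite{Ghost} and the label algebra \cite{Nur} extend the Temperley-Lieb (TL) algebra \cite{TL} by two boundaries. Their basis diagrams have $n$ nodes on each vertical side, and a string leaving a node may end at another node or on the top or bottom boundary. In contrast with the two-boundary TL algebra \cite{dGN}, a boundary may receive an odd number of strings. In the label algebra, each boundary endpoint carries a label, and the labels decide which parameter replaces a string with both ends on boundaries. Two labels, recording parity, give the ghost algebra.

Nurcombe \cite{Nur} presented the label algebra by the TL generators and four families of labelled generators, subject to 38 families of relations. That theorem is stated over $\mathbb C$ with indeterminate parameters. Its proof divides by parameters, and relies on the presentation of the symplectic blob algebra by Green, Martin and Parker \cite{GMP}, which assumes that the parameters are invertible. We know of no later presentation of the label algebra, and of no lower bound on the size of one.

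Our aim is to remove the restriction on the parameters, and then to find the smallest presentations. The first step is Theorem \ref{thm:pres}, a presentation valid over any commutative ring for any parameters. Its generators are Nurcombe's and its relations are a shortened variant of those in \cite{Nur}, but the proof is different, and assumes only the presentation of the TL algebra.

We measure size within the class of \emph{diagram presentations}: the generators are any basis diagrams, and each relation involves at most two words. The standard TL presentation and those of \cite{Nur,GMP} are of this kind. Suppose there are $x$ top labels and $y$ bottom labels, and put $z=x+y$. Over the polynomial ring in the parameters, and for $n\geq3$, Theorem \ref{thm:poly} shows that the least numbers of generators and relations are $z^2+n-1$ and
\begin{equation}\label{eq:N}
N=z^4+(n-1)z^2+\binom n2+1+\begin{cases}xy,&n\text{ even},\\ xyz^2,&n\text{ odd}.\end{cases}
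\end{equation}
With invertible parameters, $x,y\geq1$ and $n\geq5$, Theorem \ref{thm:unit} shows that they are $z+n-1$ and
\begin{equation}\label{eq:Nprime}
N'=\nu_1+\nu_2+(n-2)z+\binom{n-2}2+xy,
\end{equation}
where
\[
\nu_1=\max\{z,\;x^2+y^2-z+1\},\qquad
\nu_2=\max\left\{2z+2n-4,\;xy+z+\left\lceil\tfrac{3n-5}2\right\rceil\right\}.
\]
In each case, one presentation attains both minima. For the ghost algebra with $n\geq6$ even, the comparison is as follows; for odd $n\geq5$, add $60$ relations in the first two rows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
&Generators&Relations\\ \hline
Presentation of \cite{Nur}&$n+15$&$\binom n2+17n+250$\\
Minimum over the polynomial ring&$n+15$&$\binom n2+16n+245$\\
Minimum with invertible parameters&$n+3$&$\binom n2+4n+8$\\ \hline
\end{tabular}
\end{center}
We do not determine the minima for intermediate choices of parameters, or the least number of relations for invertible parameters and $n\leq4$. For presentations with arbitrary generators and relations we prove only a lower bound, Proposition \ref{prop:any}.

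Some of our methods have precedents. Passing from $n$ to $n-2$ nodes is a form of the localisation used for towers of diagram algebras \cite{MGP}. Our counts of cycles are akin to the homological bounds of Ay\i k, Campbell, O'Connor and Ru\v skuc for rectangular bands and simple semigroups \cite{ACOR1,ACOR2}. Forcing generators to be invertible without adding relations is a device known from semigroup presentations of groups \cite{CMR}. Aird, Mitchell and Whyte \cite{AMW} study the least number of relations for transformation monoids.

The paper proceeds as follows. Section \ref{s:def} defines the algebras and writes each diagram as a standard product. In Section \ref{s:pres}, we define an algebra $A_n$ by generators and relations, together with a surjection $\phi$ onto the label algebra.

Section \ref{s:levels} shows that the relations on $n$ nodes force the same relations on $n-2,n-4,\dots$ nodes. With these available, a short induction in Section \ref{s:inj} reduces each word to a standard product, and so $\phi$ is an isomorphism.

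Section \ref{s:count} sets up two ways of bounding the number of relations from below. We apply them over the polynomial ring in Section \ref{s:poly}. In Section \ref{s:unit}, we construct the smaller presentations for invertible parameters, and prove the matching lower bound.

\subsection*{Conventions}
Algebras are unital, over a nonzero commutative ring $R$. The label sets $X$ and $Y$ are disjoint, and $Z=X\cup Y$. We write $p\sim q$ if $p,q$ lie both in $X$ or both in $Y$. Always $a\in X$, $b\in Y$ and $p,q,r,s\in Z$, while $i,j$ are integers. From Section \ref{s:count} onwards, the sets $X,Y,Z$ are finite, of sizes $x,y,z$.

\section{Algebra definitions}\label{s:def}
In this section, we recall the label algebra and fix notation for its diagrams. We allow different label sets on the two boundaries, a variation suggested in \cite{Nur}.

\subsection{Label algebra}
An \emph{$(m,m')$-diagram} is a rectangle with $m$ nodes on the left and $m'$ on the right, numbered from the top, and non-crossing strings, one at each node, up to isotopy. Each string is a \emph{throughline} joining the two sides, a \emph{link} joining two nodes on one side, or a \emph{boundary link} joining a node to the top or bottom boundary. Endpoints on the top boundary are labelled from $X$, and those on the bottom from $Y$. The \emph{rank} of a diagram is its number of throughlines.

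Fix parameters $\beta$, $\alpha_{pq}$ for $p\sim q$, and $\gamma_{ab}=\gamma_{ba}$, all in $R$. Diagrams of matching sizes multiply by concatenation. Each loop is replaced by a factor $\beta$. Each arc with both ends on one boundary, labelled $p,q$ from left to right, is replaced by $\alpha_{pq}$, and each top-to-bottom arc with labels $a,b$ by $\gamma_{ab}$. The \emph{label algebra} $L_n$ is the free $R$-module on the $(n,n)$-diagrams, with this associative product.

When $X$ and $Y$ are copies of one set, this is the algebra of \cite{Nur}, where our $\alpha_{pq}$ with $p,q\in Y$ is called $\delta$. The \emph{ghost algebra} is the case where $X$ and $Y$ are copies of $\{0,1\}$, with $\alpha_{00}=\alpha_{11}$ on each boundary, and with $\gamma_{ab}$ depending only on $a+b$ modulo $2$; see \cite[\S2.2]{Nur}.

\subsection{Halves and standard products}
A \emph{TL diagram} has no boundary links, and a TL $(m,m')$-diagram is \emph{monic} if its rank is $m'$. We write $D^*$ for the left-right reflection of $D$. For a TL diagram $T$, let $T^p$ be $T$ with an extra throughline, placed at the top if $p\in X$ and at the bottom if $p\in Y$. Put $T^{pq}=(T^p)^q=(T^q)^p$.

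Let $c_i$ be the monic $(m,m-2)$-diagram with a link joining nodes $i$ and $i+1$. Let $\ell_p$ be the $(m,m-1)$-diagram of rank $m-1$ with a boundary link labelled $p$. We call $m$ the \emph{level}, and let the context determine it. Put $c_a=c_1$ and $c_b=c_{m-1}$, and define
\[
e_i=c_ic_i^*,\qquad e_p=c_pc_p^*,\qquad u_{pq}=\ell_p\ell_q^*.
\]
For example, at level $4$,
\[
c_2=\dg{\draw (0,0) to[out=0,in=180] (3,-1); \draw (0,-1) arc(90:-90:0.5); \draw (0,-3) to[out=0,in=180] (3,-2);}\;,\qquad
\ell_a=\dg{\draw (0,0) arc(-90:0:0.6 and 0.5); \node[above] at (0.6,0.4) {\scriptsize$a$}; \foreach \k in {1,2,3} \draw (0,-\k) to[out=0,in=180] (3,0.5-\k);}\;,\qquad
u_{ab}=\dg{\draw (0,0) arc(-90:0:0.6 and 0.5); \node[above] at (0.6,0.4) {\scriptsize$a$}; \foreach \k in {1,2,3} \draw (0,-\k) to[out=0,in=180] (3,1-\k); \draw (3,-3) arc(90:180:0.6 and 0.5); \node[below] at (2.4,-3.4) {\scriptsize$b$};}\;.
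\]
Concatenation gives the identities
\begin{equation}\label{eq:basic}
\begin{gathered}
c_i^*c_i=\beta,\qquad c_i^*c_{i\pm1}=1,\qquad c_pT=T^{pp}c_p,\qquad \ell_pT=T^p\ell_p,\qquad \ell_p^*c_p=\ell_p,\\
\ell_p^*\ell_q=\alpha_{pq}\quad(p\sim q),\qquad \ell_p\ell_q=\ell_q\ell_p\quad(p\not\sim q),
\end{gathered}
\end{equation}
and the reflections of those not involving $\alpha$. For $p\not\sim q$, the product $\ell_p^*\ell_q$ is $\gamma_{pq}$ at level $1$, and $\ell_q\ell_p^*$ at higher levels.

Cutting the throughlines writes a diagram uniquely as a \emph{left half} times a \emph{right half},
\[
D=(S\,\ell_{p_1}\cdots\ell_{p_k})(\ell_{q_l}^*\cdots\ell_{q_1}^*\,S'^*),
\]
where $S,S'$ are monic and, in each of the sequences $p_1,\dots,p_k$ and $q_1,\dots,q_l$, the labels from $X$ come first. For an $(n,n)$-diagram, $k\equiv l\pmod 2$. Define
\begin{equation}\label{eq:lambda}
\lambda_{pq}=u_{pq}c_q,\qquad \rho_{pq}=c_p^*u_{pq},
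\end{equation}
so that $\lambda_{pq}=\ell_p\ell_q$ and $\rho_{pq}=\ell_p^*\ell_q^*$. Pairing the factors gives the \emph{standard product}
\begin{equation}\label{eq:standard}
D=S\,\lambda_{p_1p_2}\lambda_{p_3p_4}\cdots\,[u_{p_kq_l}]\,\cdots\rho_{q_4q_3}\rho_{q_2q_1}\,S'^*,
\end{equation}
with the bracketed factor present exactly when $k$ is odd. It involves only levels $m\leq n$ with $m\equiv n\pmod2$.

The $(n,n)$-diagrams of rank $n-1$ are the $u_{pq}$, and those of rank $n-2$ have left half $c_i$ or $\ell_p\ell_q$. We will often use the fact that the links and boundary links on the left of $D$ survive in every product $DD'$, together with its reflection.

\section{Algebraic presentation and homomorphism}\label{s:pres}
In this section, we state the relations and map the resulting algebra onto $L_n$. The algebra $L_1$ has basis $1,u_{pq}$, and is presented by its multiplication table, so we take $n\geq2$.

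Put $\varepsilon_a=1$ and $\varepsilon_b=0$. Let $\tau_{pq}$ be the following word for $c_pc_q^*$:
\[
\tau_{pq}=e_p\quad(p\sim q),\qquad \tau_{ab}=e_1e_2\cdots e_{n-1},\qquad \tau_{ba}=e_{n-1}\cdots e_2e_1.
\]
For $n$ even, let $\Theta=e_1e_3\cdots e_{n-1}$. For $n$ odd, let $\Omega_a=e_2e_4\cdots e_{n-1}$ and $\Omega_b=e_1e_3\cdots e_{n-2}$. Define $A_n$ to be the $R$-algebra with generators $e_1,\dots,e_{n-1}$ and $u_{pq}$, $p,q\in Z$, and the following relations.

\medskip\noindent\textbf{TL generators:}
\begin{align}
e_ie_j&=e_je_i,&&j\geq i+2,\tag{T1}\label{T1}\\
e_i^2&=\beta e_i,\tag{T2}\label{T2}\\
e_{i+1}e_ie_{i+1}&=e_{i+1},\tag{T3}\label{T3}\\
e_1e_2\cdots e_{n-1}\cdots e_2e_1&=e_1,&&n\geq3.\tag{T4}\label{T4}
\end{align}
\textbf{One labelled generator:}
\begin{align}
e_{j+\varepsilon_p}u_{pq}&=u_{pq}e_{j+\varepsilon_q},&&1\leq j\leq n-2,\tag{R1}\label{R1}\\
u_{ab}\tau_{ba}=u_{ba}e_1,\qquad \tau_{ab}u_{ba}&=e_1u_{ab},\tag{R2}\label{R2}\\
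e_pu_{pq}e_p&=\alpha_{pq}e_p,&&p\sim q.\tag{R3}\label{R3}
\end{align}
\textbf{Two labelled generators:}
\begin{align}
u_{pq}u_{rs}&=\alpha_{qr}u_{ps},&&q\sim r,\tag{R4}\label{R4}\\
u_{pq}u_{rs}&=u_{pr}\tau_{rq}u_{qs},&&q\not\sim r.\tag{R5}\label{R5}
\end{align}
\textbf{Top-to-bottom arcs:}
\begin{equation}
\Theta u_{ab}\Theta=\gamma_{ab}\Theta\quad(n\text{ even}),\qquad
u_{pa}\Omega_a\Omega_bu_{bs}=\gamma_{ab}\,\Omega_pu_{ps}\quad(n\text{ odd}).\tag{R6}\label{R6}
\end{equation}
For $n\geq3$, there are $\binom n2+1$ relations in \eqref{T1}--\eqref{T4}, $(n-1)z^2$ in \eqref{R1}--\eqref{R3}, and $z^4$ in \eqref{R4}--\eqref{R5}. With \eqref{R6}, the total is the number $N$ of \eqref{eq:N}.

Let $\TL_n$ be the span of the TL $(n,n)$-diagrams. We use the classical result that every such diagram is a loop-free product of the $e_i$, and that $\TL_n$ is presented by \eqref{T1}, \eqref{T2} and $e_ie_{i\pm1}e_i=e_i$. This holds for all $R$ and $\beta$, as it holds for the monoid of TL diagrams with a central loop \cite{BDP}; see also \cite{East}.

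\begin{lemma}\label{lem:TL}
Relations \eqref{T1}--\eqref{T4} present $\TL_n$. In particular, there is a homomorphism $\TL_n\to A_n$ with $e_i\mapsto e_i$.
\end{lemma}
\begin{proof}
We must derive $e_ie_{i+1}e_i=e_i$. Put $h_i=e_ie_{i+1}\cdots e_{n-1}\cdots e_{i+1}e_i$, so $h_1=e_1$ and $h_i=e_ih_{i+1}e_i$. If $h_i=e_i$, then \eqref{T3} gives
\[
e_{i+1}=e_{i+1}h_ie_{i+1}=e_{i+1}e_i\,h_{i+1}\,e_ie_{i+1}=h_{i+1},
\]
since $h_{i+1}$ begins and ends with $e_{i+1}$. Thus $h_i=e_i$ for all $i$, and $e_i=e_ih_{i+1}e_i=e_ie_{i+1}e_i$.
\end{proof}

The generation statement below is proved in \cite[\S3]{Nur}; we include a short argument.

\begin{proposition}\label{prop:surj}
Sending each generator to the diagram of the same name defines a surjective homomorphism $\phi:A_n\to L_n$. Every diagram is a product of the $e_i$ and $u_{pq}$ in which no loop or arc is formed.
\end{proposition}
\begin{proof}
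Relations \eqref{R1}--\eqref{R5} follow from the identities of Section \ref{s:def}. For example, both sides of \eqref{R5} equal $\ell_p\ell_r\ell_q^*\ell_s^*$. In \eqref{R6}, the left-hand side is the right-hand diagram together with one top-to-bottom arc.

Let $m\geq1$, and let $T$ be $c_q$ at level $m+1$. Then $(T^*)^pu_{pq}c_q=u_{pq}(T^*)^qc_q=u_{pq}$, which writes $u_{pq}$ at level $m$ in terms of $u_{pq}$ at level $m+2$. Repeating this in \eqref{eq:standard} writes any diagram as a product of TL $(n,n)$-diagrams and of $u_{pq}$ at level $n$. No parameter has appeared, so no loop or arc is formed.
\end{proof}

\section{Lower levels}\label{s:levels}
The factors of a standard product do not lie in $L_n$. In this section, we realise them as maps between right ideals of $A_n$. Here and in Section \ref{s:inj}, $m$ and $m'$ lie in $\{n,n-2,\dots\}$ and are nonnegative.

Choose monic $(n,m)$-diagrams $\sigma_m$, with $\sigma_0=\sigma_2c_1$ if $n$ is even. Let $P_m$ be the right ideal of $A_n$ generated by the images of the products $\sigma_mS$, where $S$ runs over the TL $(m,n)$-diagrams. Thus $P_n=A_n$.

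\begin{lemma}\label{lem:act}
Each TL $(m,m')$-diagram $T$ defines a map of right $A_n$-modules $P_{m'}\to P_m$ by $\sigma_{m'}S\mapsto\sigma_mTS$, compatibly with products. If $T$ is monic, then $T$ acts injectively and $T^*$ acts surjectively.
\end{lemma}
\begin{proof}
It suffices to find $\hat T\in\TL_n$ with $\hat T\sigma_{m'}=\sigma_mT$, for the map is then left multiplication by $\hat T$. Monic diagrams are products of the $c_i$, and at levels above $2$, each $c_i$ has a left inverse $c_{i\pm1}^*$. So for $m'\geq1$ we can take $\hat T=\sigma_mT\sigma_{m'}^-$, where $\sigma_{m'}^-$ is a left inverse of $\sigma_{m'}$. For $m'=0$, cut the link at node $1$ to write $\sigma_mT=\beta^kS'c_1$ with $S'$ a monic $(n,2)$-diagram, and take $\hat T=\beta^kS'\sigma_2^-$.

The same one-sided inverses prove the last claim, except for $c_1$ at level $2$. There, $c_1:P_0\to P_2$ is the inclusion, and $c_1^*$ is surjective because every TL $(0,n)$-diagram has the form $c_1^*S$.
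\end{proof}

We may therefore cancel a monic diagram from the left of an identity between maps, and a reflected monic diagram from the right.

\begin{lemma}\label{lem:u}
There are maps $u_{pq}:P_m\to P_m$ for all $m\geq1$, equal to left multiplication by $u_{pq}$ when $m=n$, such that
\begin{equation}\label{eq:slide}
u_{pq}T^q=T^pu_{pq}
\end{equation}
for every TL $(m-1,m'-1)$-diagram $T$.
\end{lemma}
\begin{proof}
For $m=m'=n$, \eqref{R1} is \eqref{eq:slide} for the generators of $\TL_{n-1}$, so it holds for all $T$. For each $m\geq1$, fix a monic $(n-1,m-1)$-diagram $S_m$. We have $u_{pq}S_m^q(S_m^*)^q=S_m^p(S_m^*)^pu_{pq}$, where $(S_m^*)^q$ is surjective and $S_m^p$ is injective. Hence there is a unique map $u_{pq}$ on $P_m$ with $S_m^pu_{pq}=u_{pq}S_m^q$, and it also satisfies $u_{pq}(S_m^*)^q=(S_m^*)^pu_{pq}$. Now
\[
S_m^p\,u_{pq}T^q\,(S_{m'}^*)^q=u_{pq}(S_mTS_{m'}^*)^q=(S_mTS_{m'}^*)^pu_{pq}=S_m^p\,T^pu_{pq}\,(S_{m'}^*)^q,
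\]
and we cancel the outer factors.
\end{proof}

Define maps $\lambda_{pq}$ and $\rho_{pq}$ by \eqref{eq:lambda}. Since $c_qT=T^{qq}c_q$, \eqref{eq:slide} gives
\begin{equation}\label{eq:slide2}
\lambda_{pq}T=T^{pq}\lambda_{pq},\qquad T\rho_{pq}=\rho_{pq}T^{pq}.
\end{equation}

\begin{lemma}\label{lem:rels}
The following hold between maps, at all levels where they make sense.
\begin{enumerate}
\item[(i)] If $p\not\sim q$, then $\lambda_{pq}=\lambda_{qp}$ and $\rho_{pq}=\rho_{qp}$.
\item[(ii)] If $p\sim q$, then $c_p^*u_{pq}c_q=\alpha_{pq}$.
\item[(iii)] If $q\sim r$, then $u_{pq}u_{rs}=\alpha_{qr}u_{ps}$.
\item[(iv)] If $q\not\sim r$, then $u_{pq}u_{rs}=\lambda_{pr}\rho_{qs}$ at levels $m\geq2$.
\item[(v)] If $q\not\sim r$, then $\lambda_{pq}u_{rs}=\lambda_{pr}u_{qs}$ and $u_{pq}\rho_{rs}=u_{pr}\rho_{qs}$.
\item[(vi)] If $q\not\sim r$, then $c_1^*u_{qr}c_1=\gamma_{qr}$ at level $2$, and $u_{pq}u_{rs}=\gamma_{qr}u_{ps}$ at level $1$.
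\end{enumerate}
\end{lemma}
\begin{proof}
At level $n$, (i)--(iv) are \eqref{R2}--\eqref{R5}, after cancelling outer factors $c_i$ and $c_j^*$. To reach level $m$, take a monic $(n-2,m-2)$-diagram $T$ for (i), (ii) and (iv), and a monic $(n-1,m-1)$-diagram $S$ for (iii). Using \eqref{eq:slide}, \eqref{eq:slide2} and the identities at level $n$, we find respectively
\begin{align*}
T^{pq}\lambda_{pq}&=\lambda_{pq}T=\lambda_{qp}T=T^{pq}\lambda_{qp},\\
T\rho_{pq}c_q&=\rho_{pq}T^{qq}c_q=\rho_{pq}c_qT=\alpha_{pq}T,\\
S^pu_{pq}u_{rs}&=u_{pq}u_{rs}S^s=\alpha_{qr}u_{ps}S^s=\alpha_{qr}S^pu_{ps},\\
T^{pr}u_{pq}u_{rs}&=u_{pq}T^{qr}u_{rs}=u_{pq}u_{rs}T^{qs}=\lambda_{pr}\rho_{qs}T^{qs}=\lambda_{pr}T\rho_{qs}=T^{pr}\lambda_{pr}\rho_{qs}.
\end{align*}
Cancel the monic factor on the left. The statement about $\rho$ in (i) follows by the reflected calculation.

For (v), let $\lambda_{pq}$ have level $m\geq3$, and let $T$ be $c_q$ at level $m-1$. At level $m$, we have $T^r=c_q$ and $c_q^*T^q=1$. By (iv),
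\[
\lambda_{pq}u_{rs}=u_{pq}T^ru_{rs}=u_{pq}u_{rs}T^s=\lambda_{pr}c_q^*u_{qs}T^s=\lambda_{pr}c_q^*T^qu_{qs}=\lambda_{pr}u_{qs}.
\]
The reflected calculation gives the second identity.

For (vi) with $n$ even, let $S$ and $T$ be the monic $(n,0)$- and $(n-1,1)$-diagrams with links $\{1,2\},\{3,4\},\dots$. Then $\Theta=SS^*$, $S=T^bc_1$ and $S^*T^a=c_1^*$. Cancelling in \eqref{R6} gives
\[
\gamma_{ab}=S^*u_{ab}T^bc_1=S^*T^au_{ab}c_1=c_1^*u_{ab}c_1,
\]
and (i) covers $u_{ba}$.

For $n$ odd, let $S$ be the $(n-1,0)$-diagram with links $\{1,2\},\{3,4\},\dots$. Then $\Omega_p=(SS^*)^p$ and $\Omega_a\Omega_b=S^a(S^*)^b$, so \eqref{R6} reads
\[
S^pu_{pa}u_{bs}(S^*)^s=\gamma_{ab}S^pu_{ps}(S^*)^s.
\]
This proves the claim for $(q,r)=(a,b)$. With $c_1^*$ the $(0,2)$-diagram, we have $(c_1^*)^p\lambda_{pq}=u_{pq}(c_1^*)^qc_q=u_{pq}$ at level $1$. Multiplying (v) on the left by $(c_1^*)^p$ thus gives $u_{pb}u_{as}=u_{pa}u_{bs}$, which settles the other case.
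\end{proof}

\section{Injectivity}\label{s:inj}
In this section, we reduce words to standard products and deduce the presentation. A \emph{chain} is a composable product of symbols $c_i$, $c_i^*$ and $u_{pq}$ at the levels $n,n-2,\dots$. It can be read as a product of diagrams, or as a map between the $P_m$. Identities between TL diagrams, equations \eqref{eq:slide} and \eqref{eq:slide2}, and Lemma \ref{lem:rels} are valid in both readings.

\begin{proposition}\label{prop:reduce}
These identities transform every chain from level $n$ to level $n$ into a scalar multiple of a standard product \eqref{eq:standard}.
\end{proposition}
\begin{proof}
Consider a chain that starts and ends at level $m$ and never exceeds it. We show by induction on $m$ that, up to a scalar, it can be written as a product of $c_i$'s and $\lambda$'s, then at most one $u$, then a product of $c_i^*$'s and $\rho$'s. For $m=0$ there is nothing to do, and for $m=1$ we use Lemma \ref{lem:rels}(iii) and (vi).

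Let $m\geq2$. Parts (iii) and (iv) of that lemma remove all adjacent pairs of $u$'s at level $m$. Every visit to level $m$, other than at the two ends, is then a factor $c_i^*c_j$ or $c_i^*u_{pq}c_j$. We rewrite each of these below level $m$.

The factor $c_i^*c_j$ is a multiple of a TL $(m-2,m-2)$-diagram, and so of a product of $e$'s at level $m-2$. If $c_j\neq c_q$, then $c_j=T^q$ for some $T$, and $c_i^*u_{pq}c_j=(c_i^*T^p)u_{pq}$, with $u_{pq}$ now at level $m-2$. The case $c_i\neq c_p$ is symmetric. This leaves $c_p^*u_{pq}c_q$, which is a scalar by (ii) or (vi), unless $p\not\sim q$ and $m\geq3$. In that case it equals $c_q^*u_{qp}c_q$ by (i), with $c_q\neq c_p$, and this has been dealt with.

Up to a scalar, the chain is now $1$, a single $u$, or $[u]\,c_i\,W\,c_j^*\,[u]$, where the bracketed factors may be absent and $W$ does not exceed level $m-2$. A factor $u_{pq}c_i$ is either $\lambda_{pq}$ or, by \eqref{eq:slide}, some $c_{i'}u_{pq}$, and in the latter case we absorb $u_{pq}$ into $W$. We treat the right end likewise. Applying the induction hypothesis to $W$ proves the claim.

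Now take $m=n$. By \eqref{eq:slide2}, all $c_i$'s move to the left and all $c_i^*$'s to the right, where they form $S$ and $S'^*$. Adjacent labels from different boundaries can be exchanged within a $\lambda$ by (i). They can be exchanged between a $\lambda$ and the next $u$ or $\lambda=uc$ by (v). The same holds for the $\rho$'s, so both label sequences can be sorted.
\end{proof}

\begin{theorem}\label{thm:pres}
For every commutative ring $R$, all label sets $X,Y$, all parameter values and all $n\geq2$, the map $\phi:A_n\to L_n$ is an isomorphism.
\end{theorem}
\begin{proof}
Define a linear map $\psi:L_n\to A_n$ by applying the standard product of each diagram, read as a map $P_n\to P_n$, to $1$. Let $\mathbf w$ be a word in the generators. Writing $e_i=c_ic_i^*$ turns it into a chain, which acts on $P_n$ as left multiplication by $\mathbf w$. By Proposition \ref{prop:reduce}, this chain equals $\mu$ times the standard product of some $D$, in both readings. Hence $\phi(\mathbf w)=\mu D$ and $\mathbf w=\mu\psi(D)$. So $\psi\phi$ is the identity, and $\phi$ is injective. It is surjective by Proposition \ref{prop:surj}.
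\end{proof}

\section{Counting relations}\label{s:count}
In this section, we translate diagram presentations into statements about rewriting words, and prepare the lower bounds. From now on $n\geq3$, and we consider two cases.

In the \emph{polynomial case}, $R$ is the polynomial ring in the parameters over $\Bbbk$, where $\Bbbk$ is $\mathbb Z$ or a field. We allow some $\alpha$'s to be the same indeterminate, and likewise some $\gamma$'s, so that the ghost algebra is included. Given a generating set $G$ of diagrams, a \emph{term} is a monomial times a word in $G$. Its \emph{value} is its image in $L_n$, a monomial times a diagram. The terms form a $\Bbbk$-basis of the free algebra.

In the \emph{invertible case}, all parameters are units of $R$. A \emph{term} is a word, rescaled by the unique unit that makes its value a diagram. The terms form an $R$-basis of the free algebra. We suppress the unit, and so compute values in the monoid $\cM_n$ of diagrams with all parameters equal to $1$.

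In both cases, a valid relation involving at most two words is a multiple of a relation $t=t'$ between terms of equal value, and may be replaced by it. We call $t,t'$ the \emph{sides} of the relation, and speak of its value and rank. A \emph{step} replaces a factor $t$ of a term by $t'$, or conversely, and a \emph{derivation} is a sequence of steps. The ideal of relations is spanned by the differences that steps produce. So the relations present $L_n$ exactly when any two terms of equal value are joined by a derivation. In the invertible case, diagram presentations of $L_n$ therefore correspond to presentations of the monoid $\cM_n$.

\begin{lemma}\label{lem:gens}
In any diagram presentation, each $c_i$ and each $\ell_p$ is the left half of a generator. In the polynomial case, every $u_{pq}$ is a generator. Without increasing the number of relations, we may assume that all generators have rank $n-1$ or $n-2$, and in the polynomial case that those of rank $n-2$ are TL diagrams.
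\end{lemma}
\begin{proof}
Every diagram is the value of a word, in which we may omit identity letters. If that value has left half $c_i$ or $\ell_p$, then so does the first letter. In the polynomial case, a product of two diagrams of rank $n-1$ has lower rank or a parameter factor, so a word with value $u_{pq}$ is a single letter. Also, a word with value $e_i$ has only TL letters, since a boundary link either survives or produces a parameter.

Thus the generators of the stated kinds yield all $e_i$ and $u_{pq}$, and hence all diagrams, by Proposition \ref{prop:surj}. Substitute words in them for the other generators. This takes derivations to derivations.
\end{proof}

We make this assumption in all lower bounds. We read words in the $e_i$ and $u_{pq}$ as words in $G$, by fixing a word for each of these diagrams. Nonempty words have rank less than $n$, so the sides of a nontrivial relation are nonempty. In particular, a generator with the same value as a longer word is itself a side of a relation.

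Call a set of nonempty words \emph{right-stable} if it contains all nonempty suffixes of its members, and all terms with the same value as a member. Define \emph{left-stable} similarly, using prefixes.

\begin{lemma}\label{lem:stable}
Let $\cU$ be right-stable and $\cV$ left-stable. If a word in $\cU\cV$ has the same value as a term outside $\cU\cV$, then some relation has a side in $\cU\cV$.
\end{lemma}
\begin{proof}
Consider the first step of a derivation that leaves $\cU\cV$. It cannot act within one of the two factors. So it replaces a subword meeting both, and such a subword lies in $\cU\cV$.
\end{proof}

The second method is linear. A function $\chi$ from terms to some $\mathbb Z^k$ is \emph{additive} on a derivation if each step using $t=t'$ changes $\chi$ by $\pm(\chi(t)-\chi(t'))$. Suppose $\chi$ is additive on several derivations, whose total changes span a space of dimension $d$. Then these derivations use at least $d$ relations with $\chi(t)\neq\chi(t')$. For example, the number of arcs with given labels formed in a word is additive on every derivation.

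We will also count edges in walks. For a strongly connected directed graph with edge set $E$ and vertex set $V$, the closed walks at any one vertex span a space of dimension $|E|-|V|+1$, the \emph{cycle rank}.

\section{Indeterminate parameters}\label{s:poly}
In this section, we show that the presentation of Section \ref{s:pres} is as small as possible over the polynomial ring.

\begin{theorem}\label{thm:poly}
In the polynomial case with $n\geq3$, every diagram presentation of $L_n$ has at least $z^2+n-1$ generators and at least $N$ relations. The presentation of Theorem \ref{thm:pres} attains both bounds.
\end{theorem}
\begin{proof}
The bound on generators follows from Lemma \ref{lem:gens}. Let $\cU_i$ be the set of words whose value is a TL diagram with right half $c_i^*$, and $\cV_j$ the set of those whose value is a TL diagram with left half $c_j$. These are right- and left-stable respectively, and $\{u_{pq}\}$ is both. We count relations in seven disjoint classes of values.

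\medskip\noindent\textbf{(1) TL diagrams of rank $n-2$.} A generator $g$ with left half $c_i$ has the same value as $e_ie_{i\pm1}g$, so it is a side of a relation. This gives $n-1$ relations.

\medskip\noindent\textbf{(2) $\beta$ times a TL diagram of rank $n-2$.} Let $\chi$ count, for each $i$, the adjacent pairs of letters that meet in halves $c_i^*,c_i$. In a derivation from $e_ie_i$ to $\beta e_i$, all letters and nonempty subwords are TL of rank $n-2$. A step therefore preserves the outer halves of the first and last letters of the subword replaced, and $\chi$ is additive. The total change is, up to sign, the $i$th unit vector. Since $\chi$ vanishes on both sides of a relation in class (1), there are at least $n-1$ relations in class (2).

\medskip\noindent\textbf{(3) TL diagrams of rank $n-4$.} The $2\binom{n-2}2$ sets $\cU_i\cV_j$ with $|i-j|\geq2$ are disjoint, because the cut between the factors is the only place where adjacent letters have a product of rank below $n-2$. By \eqref{T1} and Lemma \ref{lem:stable}, each contains a side of a relation. This gives $\binom{n-2}2$ relations.

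\medskip\noindent\textbf{(4) Diagrams with two boundary links.} Consider the sets $\cU_iu_{pq}$, omitting those with $p\sim q$ and $c_i=c_p$, and the sets $u_{pq}\cV_j$, omitting those with $p\sim q$ and $c_j=c_q$. These $2((n-2)z^2+2xy)$ sets are disjoint. By \eqref{R1}, \eqref{R2} and Lemma \ref{lem:stable}, each contains a side of a relation. This gives $(n-2)z^2+2xy$ relations.

\medskip\noindent\textbf{(5) An $\alpha$ times a TL diagram.} Let $\chi$ count the arcs with both ends on one boundary, by their labels. The derivations of \eqref{R3} change $\chi$ by $x^2+y^2$ independent vectors. Each term in them has at most one letter $u_{pq}$, and the two boundary links of that letter form an arc. So any relation used that changes $\chi$ lies in class (5), and there are at least $x^2+y^2$ of these.

\medskip\noindent\textbf{(6) A $\gamma$ times a diagram.} Let $\chi$ count top-to-bottom arcs by their labels. For $n$ even, the derivations of \eqref{R6} give $xy$ relations in this class.

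For $n$ odd, fix $p,s$, and consider the derivations of the corresponding $xy$ relations \eqref{R6}. Each term in them has at most two labelled letters. A relation used that changes $\chi$ has a side forming a top-to-bottom arc. Its value has rank $0$, and hence a boundary link on each side, as $n$ is odd. This side therefore contains both labelled letters, and the rest of the term is TL. It follows that the value has exactly one boundary link on the left, labelled $p$, and one on the right, labelled $s$. We obtain $xy$ relations for each pair $(p,s)$, and $xyz^2$ in all.

\medskip\noindent\textbf{(7) An $\alpha$ times some $u_{ps}$, or a diagram with four boundary links.} A step applied to a word $u_{pq}u_{rs}$ must replace the whole word, since $u_{pq}$ is the only term with its value. Form a graph on these $z^4$ words and one further vertex, representing all other terms. Give it an edge for each relation having one of these words as a side. By \eqref{R4} and \eqref{R5}, the graph is connected, so it has at least $z^4$ edges.

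\medskip
The seven bounds sum to $N$.
\end{proof}

Taking $X=Y=\emptyset$ shows that the minimum for $\TL_n$ over $\mathbb Z[\beta]$ is $\binom n2+1$, which is $n-3$ fewer relations than in the standard presentation. The quartic growth in $z$ persists if we drop all restrictions on the form of the presentation.

\begin{proposition}\label{prop:any}
In the polynomial case with $n\geq3$, every presentation of the $R$-algebra $L_n$ has at least $z^2$ generators and $z^4$ relations.
\end{proposition}
\begin{proof}
Set all parameters to $0$ and extend $\Bbbk$ to its fraction field. Let $\mathfrak n$ be the ideal spanned by the non-identity diagrams. By \eqref{R4}, \eqref{R5} and $e_i=e_ie_{i\pm1}e_i$, we have $\mathfrak n^2=\mathfrak n^3$. So $L_n/\mathfrak n^3=\Bbbk\oplus V$, where $V$ has basis $\{u_{pq}\}$ and $V^2=0$. After an affine change of generators, $z^2$ of them map to a basis of $V$, and the others to zero. Let $\mathfrak m$ be the augmentation ideal of the free algebra on the former. With the other generators set to zero, the relations and $\mathfrak m^3$ together generate the ideal $\mathfrak m^2$. Hence the relations span $\mathfrak m^2/\mathfrak m^3$, which has dimension $z^4$.
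\end{proof}

\section{Invertible parameters}\label{s:unit}
In this section, we find the minima for invertible parameters. We assume $x,y\geq1$ and work in the monoid $\cM_n$, which by Theorem \ref{thm:pres} is presented by \eqref{T1}--\eqref{R6} with all parameters equal to $1$. Each monoid relation below becomes a relation in $L_n$ on dividing each side by the parameters produced in multiplying out its diagrams.

\subsection{An explicit presentation}
Fix $o\in X$ and $o'\in Y$. Let $\hat p$ be the member of $\{o,o'\}$ on the same boundary as $p$, and $\check p$ the other one. We take the $z+n-1$ generators
\[
e_1,\dots,e_{n-1},\qquad w=u_{oo'},\qquad w'=u_{o'o},\qquad f_p=u_{pp}\quad(p\neq o,o').
\]
Define words $f_o=ww'$, $f_{o'}=w'w$, $F=f_of_{o'}$, $K=w'e_1$ and $K^*=e_1w$. Let $v_{pq}\in\{f_o,w,w',f_{o'}\}$ be the word with value $u_{\hat p\hat q}$, and let $u_{pq}$ now denote the word $f_pv_{pq}f_q$. Consider the following relations, which hold in $\cM_n$ by the identities of Section \ref{s:def}.
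\begin{enumerate}
\item[(U1)] $ww'w=w$ and $w'ww'=w'$; and for $p\sim q$ outside $\{o,o'\}$,
\[
f_{\hat p}f_pf_{\hat p}=f_{\hat p},\qquad f_pf_{\hat p}f_p=f_p,\qquad f_pf_q=f_pf_{\hat p}f_q.
\]
\item[(U2)] Relations \eqref{T2}--\eqref{T4}.
\item[(U3)] $f_af_b=f_bf_a$ for all $a,b$.
\item[(U4)] $KK^*=F$ and $K^*K=e_1$; and for $q\neq o$, $\ u_{\check qq}\tau_{qo}=f_qK$ and $\tau_{oq}u_{q\check q}=K^*f_q$.
\item[(U5)] Relations \eqref{T1}; relations \eqref{R1} for the $z$ generators of rank $n-1$; and relations \eqref{R6}, with $p=s=o$ if $n$ is odd.
\end{enumerate}
There are $z^2+nz+\binom n2+1$ of these, of which $(n-2)z+\binom{n-2}2+xy$ are in (U5).

\begin{proposition}\label{prop:explicit}
For $n\geq3$, relations \textup{(U1)--(U5)} present $\cM_n$.
\end{proposition}
\begin{proof}
It suffices to show that the generators equal the corresponding words $u_{pq}$, and that these words and the $e_i$ satisfy \eqref{R1}--\eqref{R6}.

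By (U1), $f_o$ and $f_{o'}$ are idempotent, so the three displayed relations of (U1) hold for all $p\sim q$. Hence $f_{\hat q}f_qf_rf_{\hat q}=f_{\hat q}$ and $v_{pq}v_{rs}=v_{ps}$ for $q\sim r$. This gives \eqref{R4}, as well as $u_{pp}=f_p$, $u_{oo'}=w$ and $u_{o'o}=w'$. Thus (U1) identifies any two words of rank $n-1$ with the same value. Relation \eqref{R1} passes from the generators to all words of rank $n-1$. For $n$ odd, multiplying by $u_{po}$ on the left and $u_{os}$ on the right gives all of \eqref{R6}.

By Lemma \ref{lem:TL}, all TL identities hold. From (U4), $K=Ke_1=KK^*K=FK$, and similarly $K^*=K^*F$. By (U3), $f_o$ and $f_{o'}$ therefore fix $K$ from the left and $K^*$ from the right, so (U4) holds for $q=o$ too. Using \eqref{R4}, we get
\[
u_{pq}\tau_{qo}=u_{p\check q}f_qK,\qquad \tau_{oq}u_{qs}=K^*f_qu_{\check qs}
\]
for all $p,q,s$. Thus $u_{ab}\tau_{ba}=f_af_bK=f_bf_aK=u_{ba}e_1$, and the other half of \eqref{R2} is symmetric. For $p\sim q$,
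\[
\tau_{op}u_{pq}\tau_{qo}=(\tau_{op}u_{p\check p})(u_{\check qq}\tau_{qo})=K^*f_pf_qK=K^*K=e_1,
\]
and multiplying by $\tau_{po}$ on the left and $\tau_{op}$ on the right gives \eqref{R3}. For $q\not\sim r$,
\[
u_{pr}\tau_{rq}u_{qs}=(u_{pr}\tau_{ro})(\tau_{oq}u_{qs})=u_{p\hat q}f_rFf_qu_{\hat rs}=u_{p\hat q}f_{\hat q}f_q\,f_rf_{\hat r}u_{\hat rs}=u_{pq}u_{rs},
\]
which is \eqref{R5}.
\end{proof}

\subsection{Merging relations}
We now compress (U1) and (U2)--(U4), at the cost of longer words. Walks are directed, and are composed from left to right.

\begin{lemma}\label{lem:graph}
Let $\Gamma$ be a finite strongly connected directed graph of cycle rank $d$, with a loop $\theta$ at a vertex $v_0$. For $1\leq k<d$, suppose we are given a vertex $v_k$, and possibly empty walks $s_k$ from $v_k$ and $t_k$ to $v_k$, avoiding $\theta$. Suppose every vertex other than $v_0$ is among these $v_k$. Then there are closed walks $W_0$ at $v_0$ and $W_k=s_k\eta_kt_k$ at $v_k$ such that, in the category generated by $\Gamma$ subject to $W_0=1,\dots,W_{d-1}=1$, any two walks with the same ends are equal.
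\end{lemma}
\begin{proof}
For each $v\neq v_0$, choose $k(v)$ with $v_{k(v)}=v$. Choose walks $\pi_v$ from $v_0$ to $v$ and $\pi'_v$ from $v$ to $v_0$, avoiding $\theta$, with $\pi'_v$ beginning with $s_{k(v)}$. Let $\pi_{v_0}$ and $\pi'_{v_0}$ be empty. List as $C_1,\dots,C_l$ the closed walks $\pi_v\pi'_v$, and $\pi_vg\pi'_{v'}$ for all edges $g:v\to v'$ other than $\theta$. Put
\[
W_0=C_l\cdots C_1\,\theta\,C_1\cdots C_l.
\]
The groupoid generated by $\Gamma$ subject to $W_0=1$ is free on $\Gamma-\theta$, so its vertex groups are free of rank $d-1$. Each of its morphisms is represented by a walk, because every edge occurs in $W_0$. We can therefore choose $\eta_k$ so that $W_k$ is conjugate to the $k$th free generator, and so that $W_{k(v)}$ begins with $\pi'_v$. The relations then make the vertex groups trivial.

It remains to show that the relations make every edge invertible in the category. If $CC'C$ is invertible, then so are $C$ and $C'$. So $W_0=1$ makes $\theta$ and all $C_i$ invertible. Then $\pi'_v$ has a left inverse, as $\pi_v\pi'_v$ is invertible, and a right inverse, as $W_{k(v)}=1$. Hence all $\pi'_v$, all $\pi_v$, and finally all edges are invertible.
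\end{proof}

In our applications, the vertices of $\Gamma$ are words and each edge carries a possibly empty word. For a walk $W$, let $[W]$ be the product, in order, of its vertices and the words on its edges. In a monoid $M$ on our generators, an edge $v\to v'$ carrying $g$ defines a map $v'M\to vM$, namely left multiplication by $vg$. Two walks with the same ends define the same map exactly when their words are equal in $M$. So the relations $[W_k]=v_k$, $0\leq k<d$, imply $[W]=[W']$ for all walks $W,W'$ with the same ends.

\begin{proposition}\label{prop:merge}
For $n\geq3$, relations \textup{(U1)} can be replaced by $\nu_1$ relations, and \textup{(U2)--(U4)} by $\nu_2$ relations. Hence $\cM_n$ has a presentation with $z+n-1$ generators and $N'$ relations.
\end{proposition}
\begin{proof}
If $z=2$, then (U1) already consists of $\nu_1=2$ relations. Let $z\geq3$. Take as vertices the $z$ generators of rank $n-1$, with an edge $g\to g'$, carrying the empty word, whenever $gg'$ has rank $n-1$. This graph is strongly connected and has a loop. Its cycle rank is $x^2+y^2-z+1$, which is at least $z$ and so equals $\nu_1$. The words of rank $n-1$ are the words of its walks, and their values correspond to the ends of the walks. Lemma \ref{lem:graph}, with empty $s_k$ and $t_k$, gives $\nu_1$ relations that imply (U1).

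Next take the graph with vertices $F,e_1,\dots,e_{n-1}$. It has edges $e_i\to e_j$ for $|i-j|\leq1$, carrying the empty word, and for each $q\in Z$ the edges
\[
\xi_q:F\to e_q\ \text{ carrying }u_{\check qq},\qquad \zeta_q:e_q\to F\ \text{ carrying }u_{q\check q}.
\]
Its cycle rank is $d=2z+2n-4$. In $\cM_n$, the word of a walk has the left half of its first vertex and the right half of its last.

Put $j=\min\{xy,\lfloor(d-n+1)/2\rfloor\}$. As $j\geq\max\{x,y\}$, we can choose $j$ \emph{special} pairs $\{a,b\}$ that together contain every label. Apply Lemma \ref{lem:graph} with $v_0=e_1$. For each special pair and each of its two orderings $(p,q)$, prescribe a closed walk $\xi_q\eta_{pq}\zeta_p$ at $F$. The other $d-2j\geq n-1$ closed walks, including $W_0$, are based at the $e_i$, at least one at each, with no prescribed ends. Impose the relations
\begin{align}
[W_k]&=v_k&&\text{for these $d-2j$ walks},\notag\\
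f_qf_p&=u_{pq}[\eta_{pq}]u_{pq}&&\text{for the $2j$ ordered special pairs},\label{eq:special}\\
f_af_b&=f_bf_a&&\text{for the other $xy-j$ pairs}.\notag
\end{align}
They hold in $\cM_n$, where both sides of \eqref{eq:special} equal $\ell_p\ell_q\ell_p^*\ell_q^*$. Their number is $xy+d-j=\nu_2$. We show that, with (U1), they imply (U2)--(U4).

Since $f_pu_{pq}=u_{pq}=u_{pq}f_q$, relation \eqref{eq:special} gives $f_pf_qf_p=f_qf_p=f_qf_pf_q$. Exchanging $p$ and $q$ gives $f_qf_pf_q=f_pf_q$. So special pairs commute, and (U3) holds. For $p\not\sim q$, it follows that
\[
Ff_qf_pF=F,\qquad Fu_{pq}=Fu_{\check qq},\qquad u_{pq}F=u_{p\check p}F.
\]
Multiplying \eqref{eq:special} by $F$ on both sides now gives $[\xi_q\eta_{pq}\zeta_p]=F$. All relations of Lemma \ref{lem:graph} thus hold, and walks with the same ends have equal words. In particular, (U2) holds.

Given $q$, choose a special pair $\{p,q\}$. Multiply \eqref{eq:special} on the right by $[\xi_q]\tau_{qo}$, which equals $[\xi_o]=FK$. This gives
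\[
f_qf_pFK=u_{pq}[\eta_{pq}\zeta_p\xi_q]\tau_{qo}=u_{pq}\tau_{qo}.
\]
Multiplying on the left by $f_{\check q}$, we obtain $u_{\check qq}\tau_{qo}=f_qFK$. For $q=o$ this says $K=FK$, so $u_{\check qq}\tau_{qo}=f_qK$ for all $q$. The reflected argument, using the other ordering of the pair, gives $K^*=K^*F$ and $\tau_{oq}u_{q\check q}=K^*f_q$. Finally, $KK^*=[\xi_o][\zeta_o]$ and $K^*K=[\zeta_o\xi_o]$ are words of closed walks, so they equal $F$ and $e_1$. This proves (U4).
\end{proof}

\subsection{Lower bound}
We now show that no further saving is possible, whichever diagrams are taken as generators.

\begin{proposition}\label{prop:lower}
For $n\geq5$, every presentation of $\cM_n$ has at least $N'$ relations.
\end{proposition}
\begin{proof}
We normalise the generators as in Lemma \ref{lem:gens}. Let $\cU_i$ and $\cU_q$ be the sets of words whose value has right half $c_i^*$ and $\ell_q^*$, respectively. Let $\cV_j$ and $\cV_p$ be the sets of those with left half $c_j$ and $\ell_p$. The former are right-stable and the latter left-stable. The ranks $0,n-4,n-3,n-2,n-1$ are distinct, and we count the relations of each.

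\medskip\noindent\textbf{Rank $0$.} Count top-to-bottom arcs by their labels. These occur only in words of rank $0$, so the derivations of \eqref{R6} require $xy$ relations of rank $0$.

\medskip\noindent\textbf{Ranks $n-4$ and $n-3$.} Consider the sets $\cU_i\cV_j$ with $|i-j|\geq2$, of rank $n-4$. Consider also the sets $\cU_i\cV_p$ with $c_i\neq c_p$ and $\cU_q\cV_j$ with $c_j\neq c_q$, of rank $n-3$. All are disjoint, since the cut is the only place where adjacent letters have a product of rank below $n-2$. By \eqref{T1}, \eqref{R1} and Lemma \ref{lem:stable}, each contains a side of a relation. We obtain $\binom{n-2}2$ relations of rank $n-4$, and $(n-2)z$ of rank $n-3$.

\medskip\noindent\textbf{Rank $n-1$.} For each $p$, a generator with left half $\ell_p$ equals a longer word, so there are at least $z$ relations. Next, form a graph on the $2z$ vertices $\ell_p,\ell_q^*$. Give it an edge $\ell_p\to\ell_q^*$ for each generator $u_{pq}$, and an edge $\ell_q^*\to\ell_r$ whenever $q\sim r$. It is strongly connected, with cycle rank at least $x^2+y^2-z+1$.

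Words with value $u_{pq}$ are precisely the walks from $\ell_p$ to $\ell_q^*$, so counting edges is additive on derivations between them. Prefixing a closed walk preserves the value. The number of relations is therefore at least the cycle rank, and so at least $\nu_1$.

\medskip\noindent\textbf{Rank $n-2$.} Let $k$ be the number of relations of this rank in which all letters have rank $n-1$, and $k'$ the number of the others. The $2xy$ sets $\cU_q\cV_r$ with $q\not\sim r$ are disjoint, and their words contain only letters of rank $n-1$. No such word has value $e_i$, so by \eqref{R5} and Lemma \ref{lem:stable}, each set contains a side of a relation. A relation counted by $k'$ has at most one such side. For each $i$, a generator with left half $c_i$ is a side of a relation, and these $n-1$ relations have no such side. Hence
\[
2k+k'\geq2xy+n-1.
\]
It suffices to prove $k'\geq d=2z+2n-4$, for then $k+k'\geq\max\{d,\lceil(d+2xy+n-1)/2\rceil\}=\nu_2$.

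Form a graph on the $2n-1$ vertices $c_i$, $c_i^*$ and $\bullet$, where $\bullet$ stands for every half that has a boundary link. Each generator with a half $c_i$ or $c_i^*$ gives an edge from its left half to its right half; there are at least $n-1$ such edges. Add edges $c_i^*\to c_j$ for $|i-j|\leq1$, and for each $q\in Z$ add edges $c_q^*\to\bullet$ and $\bullet\to c_q$ indexed by $q$. The cycle rank is at least $(n-1)+(3n-5)+2z-(2n-2)=d$.

Every word of rank at least $n-2$ traces a walk, as follows. Adjacent letters meeting in halves $c_i^*,c_j$ use the edge $c_i^*\to c_j$. Suppose they meet in $c_i^*$ and a half $H$ with boundary links. As $c_i^*H$ has rank $n-2$, the half $H$ is $\ell_q$, or $\ell_q\ell_r$ with $r\sim q$, and $c_i=c_q$. We then use the edge $c_q^*\to\bullet$ indexed by $q$. The reflected situation is treated likewise, and two halves with boundary links use no edge. The walks traced by the words for the $e_i$ show that the graph is strongly connected.

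Let $\chi$ count the edges of this walk. The edge between a subword and a neighbouring letter depends only on that letter and the value of the subword. So $\chi$ is additive on derivations between words of rank $n-2$. It vanishes on words whose letters all have rank $n-1$.

Finally, every closed walk at $c_1$ equals $\chi(\mathbf we_1)-\chi(e_1)$ for some word $\mathbf we_1$ with value $e_1$. To build $\mathbf w$, take the generators along the walk, and at each visit to $\bullet$ insert a word with value $HH'^*$ whose letters have rank $n-1$. If the walk arrives by the edge indexed by $q$, take $H=\ell_q\ell_q$. If it arrives by a generator, let $H^*$ be the right half of that generator. Choose $H'$ in the reflected way from the departing edge. The required words exist because
\[
\ell_p\ell_r\ell_q^*\ell_s^*=u_{p\check r}\,u_{rr}\,u_{qq}\,u_{\check qs}.
\]
The rank stays $n-2$ at every junction, so $\mathbf we_1$ has value $e_1$. Hence $k'\geq d$.
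\end{proof}

Combining these results gives the minima.

\begin{theorem}\label{thm:unit}
Let $x,y\geq1$ and $n\geq5$, and suppose all parameters are units of $R$. Every diagram presentation of $L_n$ has at least $z+n-1$ generators and at least $N'$ relations, and there is one attaining both bounds.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:gens} and Propositions \ref{prop:merge} and \ref{prop:lower}, using the correspondence of Section \ref{s:count} between presentations of $L_n$ and $\cM_n$.
\end{proof}

\begin{corollary}
For $n\geq5$ and invertible parameters, the least numbers of generators and relations in a diagram presentation of the ghost algebra are $n+3$ and $\binom n2+4n+8$.
\end{corollary}
\begin{proof}
Here $x=y=2$, so $\nu_1=5$ and $\nu_2=2n+4$ in \eqref{eq:Nprime}.
\end{proof}

\end{document}
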